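\documentclass[oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\gr}{\mathrm{gr}^{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ia}{I^{\mathfrak{a}}}
\newcommand{\IC}{I^{\mathfrak{C}}}
\newcommand{\Imot}{I^{\mathfrak{m}}}

\begin{document}

\title[A short proof of Hirose's theorem on cyclotomic MZVs]
{A short proof of Hirose's theorem on mixed Tate motives and cyclotomic
multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

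\begin{abstract}
Hirose proved that motivic cyclotomic multiple zeta values of level $N$ give
all motivic periods of mixed Tate motives over $\Z[\mu_N,\frac1N]$ when $N$ is
a power of $p\in\{2,3\}$. We give a short proof of this theorem, including his
explicit basis in every weight and depth. The main difficulty is to show that a
certain operator is unipotent modulo $p$. We do this with a single filtration,
given by the powers of the augmentation ideal of a finite abelian $p$-group.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Periods of mixed Tate motives}

Iterated integrals on the punctured projective line are the main source of
explicit periods of mixed Tate motives. According to recent work of Kupers,
Rudenko and Sierra \cite{KRS}, multiple polylogarithms suffice to express all
such periods over a number field. If the punctures are restricted to $0$,
$\infty$ and the group $\mu_N$ of $N$-th roots of unity, the situation depends
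on $N$.

Let $\Gamma_N\subset\Q(\mu_N)^\times\otimes\Q$ be spanned by the elements $1-x$
with $x\in\mu_N\setminus\{1\}$. Consider the category of mixed Tate motives
over $\Q(\mu_N)$ whose Kummer subquotients have their classes in $\Gamma_N$
\cite{DG}. For a prime power $N$, this is the category of mixed Tate motives
over $\Z[\mu_N,\frac1N]$. Its ring $\mathcal{H}$ of effective motivic periods
is graded by the weight. For $a_0,\dots,a_{k+1}\in\{0\}\cup\mu_N$ and a path
$\gamma$ from $a_0$ to $a_{k+1}$, it contains the motivic lift
$\Imot_\gamma(a_0;a_1\cdots a_k;a_{k+1})$ of
\[
\int_{0<t_1<\cdots<t_k<1}\ \prod_{j=1}^k\frac{d\gamma(t_j)}{\gamma(t_j)-a_j},
\]
regularized with tangent vectors in $\pm\mu_N$. We treat $a_1\cdots a_k$ as a
word, and write $0^l$ for a string of $l$ zeros. The \emph{weight} of a word is
its length, and its \emph{depth} is the number of its nonzero letters.

\begin{defn}
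Following \cite{Hi}, we say that $P(N)$ holds if these motivic iterated
integrals span $\mathcal{H}$ over $\Q$.
\end{defn}

Goncharov \cite{Go1} found that $P(N)$ fails for primes $N\ge5$. It holds for
$N\in\{2,3,4,8\}$ by Deligne \cite{De}, and for $N=1$ by Brown \cite{Br}.
Hirose obtained two infinite families of levels.

\begin{thm}[Hirose \cite{Hi}]\label{thm:main}
If $N\ge3$ is a power of $2$ or of $3$, then $P(N)$ holds.
\end{thm}

The aim of this paper is to give a simpler proof of this theorem and of its
refinements in \cite{Hi}. As in \cite{Hi}, the remaining powers $N=1,2$ are
left to the theorems of Brown and Deligne.

\subsection{Coradical filtration and depth structure}

From now on, $(p,q)$ is $(2,4)$ or $(3,3)$, and $N=qn$ with $n=p^M$ and
$M\ge0$. Choose a primitive $N$-th root of unity $\zeta$, and put
\[
U=\mu_n,\qquad \nu=\zeta U=\{\zeta^m\mid m\equiv1\bmod q\}.
\]
Since $(\Z/q\Z)^\times=\{\pm1\}$, the set of primitive $N$-th roots of unity is
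$\nu\sqcup\nu^{-1}$. This is the property of $N$ on which the proof rests.

The quotient $\A=\mathcal{H}/(2\pi i)^{\mathfrak{m}}\mathcal{H}
=\bigoplus_k\A_k$ is a connected graded Hopf algebra. Its coradical filtration
is given by
\[
C_{-1}\A=0,\qquad
C_d\A=\{f\in\A\mid\Delta f-1\otimes f\in\A\otimes C_{d-1}\A\},
\]
and we put $\gr_d\A=C_d\A/C_{d-1}\A$. The image $\Ia(a;w;b)$ of
$\Imot_\gamma(a;w;b)$ in $\A$ is independent of $\gamma$. If $w$ has depth $d$,
then $\Ia(0;w;1)$ lies in $C_d\A$ (Lemma \ref{lem:D}), and we denote its class
in $\gr_d\A$ by $\IC(w)$. We call a word \emph{basic} if it has the form
\begin{equation}\label{eq:basic}
w=\epsilon_10^{l_1}\cdots\epsilon_d0^{l_d}
\qquad(\epsilon_1,\dots,\epsilon_d\in\nu,\quad l_1,\dots,l_d\ge0).
\end{equation}
The precise form of Theorem \ref{thm:main} is the following.

\begin{thm}[Hirose \cite{Hi}]\label{thm:basis}
For all $k,d\ge0$, the classes $\IC(w)$ of the basic words of weight $k$ and
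depth $d$ form a $\Q$-basis of $\gr_d\A_k$.
\end{thm}

Theorem \ref{thm:basis} reduces to the unipotence of an explicit operator $\E$
over $\F_p$ (Theorem \ref{thm:unip}). This unipotence is the difficult part of
\cite{Hi}, which contains the only proof known to us. That proof uses subspaces
indexed by certain $2d$-tuples of integers. They combine coset sums in each
variable with $d-1$ nested Galois actions, and each term of $\E-\id$ is shown
to increase the index in lexicographic order.

We replace this construction by two observations. First, each troublesome term
of $\E$ is a group automorphism of $U^d$, followed by a fixed map $\theta$ in
the last variable. Second, because the ideals of $\F_p[U]$ form a chain,
$\theta$ sends every power of the augmentation ideal into the next one. Group
automorphisms preserve the augmentation ideal of $\F_p[U^d]$, so its powers
deal with all these terms at once, in every depth. No Galois action is needed.

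\begin{rem}
Reduction modulo $p$ was introduced into this problem by Deligne \cite{De}, and
Glanois \cite{Gl} carried it out in terms of the coproduct. The operator $\E$,
its decomposition \eqref{eq:Emodp}, the normalization \eqref{eq:theta1} and
Lemma \ref{lem:coset} are due to Hirose \cite{Hi}. We prove them again in
condensed form, and no result of \cite{Hi} is assumed. The new part is Lemma
\ref{lem:raise} together with the proof of Theorem \ref{thm:unip}. Wojtkowiak
\cite{Wo} had earlier studied the $\ell$-adic Galois Lie algebras of the same
levels; we do not use that work and have not compared its methods with ours.
\end{rem}

\section{Preliminaries}

We first state the results that we quote, all of which are also inputs to
\cite{Hi}. For letters and words in $\{0\}\cup\mu_N$, the following standard
rules hold in $\A$ (see \cite{Go2} and \cite[\S2]{Gl}).
\begin{itemize}
\item $\Ia(a;\emptyset;b)=1$. If $w$ is nonempty, then $\Ia(a;w;b)=0$ when
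$a=b=0$, and also when $w$ has depth $0$.
\item Products of integrals with the same endpoints are given by the shuffle
product of words. For a fixed path, this holds already in $\mathcal{H}$.
\item Path composition: $\Ia(a;w;c)=\sum_{w=uv}\Ia(a;u;b)\,\Ia(b;v;c)$.
\item Homogeneity: $\Ia(a;w;b)$ is unchanged if $a$, $b$ and all letters of $w$
are multiplied by the same element of $\mu_N$.
\end{itemize}

\begin{thm}[Goncharov \cite{Go2}]\label{thm:Gon}
The coproduct $\Delta\Ia(a_0;a_1\cdots a_k;a_{k+1})$ equals
\[
\sum_{m=0}^k\ \sum_{0=i_0<i_1<\cdots<i_{m+1}=k+1}\
\prod_{j=0}^m\Ia(a_{i_j};a_{i_j+1}\cdots a_{i_{j+1}-1};a_{i_{j+1}})
\otimes\Ia(a_0;a_{i_1}\cdots a_{i_m};a_{k+1}).
\]
\end{thm}

We identify $\gr_1\A$ with the space of primitive elements of $\A$, and put
$\langle x;l\rangle=\Ia(0;x0^l;1)$ for $x\in\mu_N$ and $l\ge0$.

\begin{thm}[{Deligne--Goncharov \cite[Th\'eor\`eme 6.8]{DG}}]\label{thm:DG}
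The space $\gr_1\A_{l+1}$ has dimension $\varphi(N)/2=n$ and is spanned by the
$\langle x;l\rangle$ with $x\in\mu_N$. These satisfy $\langle1;0\rangle=0$ and
\begin{align}
\langle x^{-1};l\rangle&=(-1)^l\langle x;l\rangle,\label{eq:inv}\\
\langle x;l\rangle&=p^l\sum_{y^p=x}\langle y;l\rangle
\qquad(x\in\mu_{N/p},\ (x,l)\ne(1,0)).\label{eq:dist}
\end{align}
\end{thm}

As for any coradical filtration, we have
$\Delta(C_d\A)\subset\sum_iC_i\A\otimes C_{d-i}\A$ \cite[Theorem 5.2.2]{Mo}.
Hence, for $d\ge1$, the map $f\mapsto\Delta f-1\otimes f$ induces a map
\[
\D:\gr_d\A\longrightarrow\gr_1\A\otimes\gr_{d-1}\A,
\]
which is injective by the definition of $C_{d-1}\A$.

\begin{lem}\label{lem:D}
Let $w$ be a word of depth $d$. Then $\Ia(0;w;1)\in C_d\A$, and for $d\ge1$,
\begin{equation}\label{eq:D}
\D\IC(w)=\sum_{w=u\,0^rx0^s\,v}(-1)^r\binom{r+s}{r}
\bigl(\langle x/b;r+s\rangle-\langle x/a;r+s\rangle\bigr)\otimes\IC(uv).
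\end{equation}
The sum runs over all factorizations with $x\in\mu_N$, $r,s\ge0$ and possibly
empty words $u,v$. Here $a$ is the last letter of $0u$, $b$ is the first letter
of $v1$, and a symbol with argument $x/0$ is read as zero.
\end{lem}

\begin{proof}
A term in Theorem \ref{thm:Gon} deletes some blocks of consecutive letters from
$w$, and it vanishes if one of these blocks consists of zeros. So in every
nonzero term other than $1\otimes\Ia(0;w;1)$, the remaining word has depth less
than $d$. The first assertion follows by induction on $d$. The remaining word
has depth $d-1$ exactly when a single block $y=0^rx0^s$ is deleted, and the
left factor is then $\Ia(a;y;b)$. By path composition, this factor is
$\Ia(0;y;b)-\Ia(0;y;a)$. Finally, for $c\in\mu_N$,
\[
\Ia(0;0^rx0^s;c)=(-1)^r\binom{r+s}{r}\langle x/c;r+s\rangle.
\]
For $r=0$ this is homogeneity. It follows for $r>0$ by induction, since
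shuffling with $\Ia(0;0;c)=0$ gives
$r\,\Ia(0;0^rx0^s;c)+(s+1)\,\Ia(0;0^{r-1}x0^{s+1};c)=0$.
\end{proof}

\section{Combinatorial restatement}

\subsection{Restatement of Theorem \ref{thm:basis}}

We begin with depth one. Let $\Z_{(p)}$ be the localization of $\Z$ at $p$.

\begin{lem}\label{lem:depth1}
The $\langle\epsilon;l\rangle$ with $\epsilon\in\nu$ form a basis of
$\gr_1\A_{l+1}$. The coordinates of every $\langle x;l\rangle$ in this basis
lie in $\Z_{(p)}$. They lie in $p\Z_{(p)}$ if $x\in U$ and $l>0$.
\end{lem}

\begin{proof}
Fix $l$. Let $\Lambda$ and $\Lambda'$ be the $\Z_{(p)}$-spans of the
$\langle x;l\rangle$ with $x\in\mu_N$ and with $x\in\nu$, respectively. By
\eqref{eq:inv}, $\Lambda'$ contains $\langle x;l\rangle$ for every $x$ of order
$N$. If $l=0$, then $\langle1;0\rangle=0$ and repeated use of \eqref{eq:dist}
give $\Lambda=\Lambda'$. If $l>0$, then \eqref{eq:dist} gives
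$\langle x;l\rangle\in p\Lambda$ for all $x\in\mu_{N/p}\supset U$. Thus
$\Lambda=\Lambda'+p\Lambda$, and $\Lambda=\Lambda'$ by Nakayama's lemma. Since
$\#\nu=n$, all assertions now follow from Theorem \ref{thm:DG}.
\end{proof}

Let $W_{k,d}$ be the free $\Z_{(p)}$-module on the basic words of weight $k$
and depth $d$, and extend $\IC$ linearly. By Lemma \ref{lem:depth1}, there is a
unique $\Theta(x;l)\in W_{l+1,1}$ with $\IC(\Theta(x;l))=\langle x;l\rangle$.
For $d\ge2$, define an endomorphism $E$ of $W_{k,d}$ by
\begin{equation}\label{eq:E}
E(w)=\sum_{w=u\,0^rx0^s\,v}(-1)^r\binom{r+s}{r}\,
uv\,\bigl(\Theta(x/b;r+s)-\Theta(x/a;r+s)\bigr).
\end{equation}
The conventions are those of \eqref{eq:D}, and words are multiplied by
concatenation. Only basic words occur on the right: if $uv$ begins with $0$,
then $u$ is empty and $a=b=0$, so the term vanishes.

\begin{prop}\label{prop:reduce}
If $\det E\ne0$ for all $k\ge d\ge2$, then Theorem \ref{thm:basis} holds.
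\end{prop}

\begin{proof}
We use induction on $d$. The case $d=0$ is clear, and the case $d=1$ is Lemma
\ref{lem:depth1}. For $d\ge2$, the induction hypothesis shows that
\[
\psi:w'\epsilon0^l\longmapsto\langle\epsilon;l\rangle\otimes\IC(w')
\]
is an isomorphism from $\Q\otimes W_{k,d}$ onto the weight $k$ part of
$\gr_1\A\otimes\gr_{d-1}\A$ (both are zero if $k<d$). By Lemma \ref{lem:D}, we
have $\D\circ\IC=\psi\circ E$, and this map is bijective. Since $\D$ is
injective, $\IC:\Q\otimes W_{k,d}\to\gr_d\A_k$ is bijective.
\end{proof}

\subsection{Modulo $p$ reduction}

Let $\E$ be the reduction of $E$ to $\mathcal{W}=W_{k,d}/pW_{k,d}$. We will
prove Hirose's unipotence theorem with an explicit exponent.

\begin{thm}\label{thm:unip}
For $k\ge d\ge2$, we have $(\E-\id)^{(k-d+1)(d(n-1)+1)}=0$.
\end{thm}

To compute $\E$, take $w$ as in \eqref{eq:basic}. In \eqref{eq:E}, the terms
$\Theta(x/b;r+s)$ with $v$ empty have $b=1$, $x=\epsilon_d$ and $s=l_d$. They
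contribute $w+S(w)$, where
\[
S(w)=\sum_{r=1}^{l_{d-1}}(-1)^r\binom{r+l_d}{r}\,
\epsilon_10^{l_1}\cdots\epsilon_{d-1}0^{l_{d-1}-r}\epsilon_d0^{l_d+r}.
\]
In every other nonzero term, the argument of $\Theta$ is a ratio of two letters
from $\nu$, and so lies in $U$. By Lemma \ref{lem:depth1}, such a term vanishes
modulo $p$ unless $r=s=0$, in which case the two letters are adjacent in $w$.
Put $\theta(x)=\Theta(x;0)\bmod p$, and let $w^{(i)}$ be $w$ with the letter
$\epsilon_i$ deleted. We obtain
\begin{equation}\label{eq:Emodp}
\E-\id=S+\sum_{i=1}^{d-1}(L_i-R_i),
\end{equation}
where
\[
L_i(w)=\delta_{l_i,0}\,w^{(i)}\,\theta(\epsilon_i/\epsilon_{i+1}),\qquad
R_i(w)=\delta_{l_i,0}\,w^{(i+1)}\,\theta(\epsilon_{i+1}/\epsilon_i).
\]
If $l_i=0$ and $\epsilon_i=\epsilon_{i+1}$, then $w^{(i)}=w^{(i+1)}$. So
$\theta(1)$ cancels in $L_i-R_i$, and \eqref{eq:Emodp} remains true whatever
value we give it. From now on we redefine
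\begin{equation}\label{eq:theta1}
\theta(1)=-\sum_{x\in U\setminus\{1\}}\theta(x).
\end{equation}

We identify the letter $\zeta\eta\in\nu$ with the element $[\eta]$ of the group
algebra
\[
B=\F_p[U]=\F_p[t]/(t^n),\qquad t=[\zeta^q]-1.
\]
Then $\theta$ is a function $\mu_N\to B$. By \eqref{eq:inv} and
\eqref{eq:dist}, it satisfies
\begin{equation}\label{eq:theta}
\theta\bigl((\zeta\eta)^{\pm1}\bigr)=[\eta]\quad(\eta\in U),\qquad
\theta(x)=\sum_{y^p=x}\theta(y)\quad(x\in\mu_{N/p}\setminus\{1\}).
\end{equation}
We also write $\theta$ for the linear map $B\to B$ given by
$[x]\mapsto\theta(x)$ for $x\in U$.

\section{A weight two case as a motivating example}

This section is only an illustration. Let $N=27$ and $g=[\zeta^3]$, so that
$t=g-1$, $t^6=1+g^3+g^6$ and $t^9=0$. From \eqref{eq:theta} and
\eqref{eq:theta1}, we find
\[
\theta(g^{\pm1})=t^6,\quad\theta(g^{\pm4})=gt^6,\quad
\theta(g^{\pm2})=g^2t^6,\quad\theta(g^{\pm3})=t^8,\quad\theta(1)=-t^8.
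\]
Hence $\theta(B)\subset t^6B$, $\theta(t^6)=t^8$ and
$\theta(t^7)=\theta(t^8)=0$. Thus $\theta$ always raises the order of vanishing
at $t=0$.

For $k=d=2$, we have $\mathcal{W}=\F_3[U^2]=\F_3[t_1,t_2]/(t_1^9,t_2^9)$ and
$\E-\id=(\id\otimes\theta)\circ(\alpha-\beta)$, where
\[
\alpha(\eta_1,\eta_2)=(\eta_2,\eta_1/\eta_2),\qquad
\beta(\eta_1,\eta_2)=(\eta_1,\eta_2/\eta_1).
\]
The divisibility by $t_2$ that $\theta$ produces can be lost at the next step,
because
\[
\alpha(t_1)=t_2,\qquad\alpha(t_2)=\frac{t_1-t_2}{1+t_2}.
\]
However, $\alpha$ and $\beta$ preserve the \emph{total} order of vanishing in
$(t_1,t_2)$, and $\id\otimes\theta$ raises it. So $\E-\id$ is nilpotent.

\section{Proof of main theorem}

For $0\le e\le M$, let $B_e\subset B$ be spanned by the sums
$\sum_{x\in X}[x]$ over the cosets $X$ of $\mu_{p^e}$ in $U$, and put
$B_{M+1}=0$. These are ideals, and
$B=B_0\supset B_1\supset\cdots\supset B_{M+1}=0$.

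\begin{lem}[{cf.\ \cite[\S4.1]{Hi}}]\label{lem:coset}
For $0\le e\le M$, we have $\theta(B_e)\subset B_{e+1}$.
\end{lem}

\begin{proof}
For $X\subset\mu_N$, write $\theta(X)=\sum_{x\in X}\theta(x)$. The case $e=M$
says that $\theta(U)=0$, which is \eqref{eq:theta1}. Let $e<M$.

Suppose that all elements of a set $X\subset U\setminus\{1\}$ have the same
order $N/p^c$; note that $c\ge1$. The second formula of \eqref{eq:theta},
applied $c$ times, gives
\[
\theta(X)=\theta(Y),\qquad
Y=\{y\mid y^{p^c}\in X\}\subset\nu\sqcup\nu^{-1}.
\]
If $Y$ is a union of cosets of a subgroup $\mu_{p^i}\subset U$, then
$\theta(Y)\in B_i$ by the first formula.

This applies to a coset $X\ne\mu_{p^e}$ of $\mu_{p^e}$, whose elements have the
same order because $U$ is a cyclic $p$-group. Here $Y$ is stable under
$\mu_{p^{e+1}}$, so $\theta(X)\in B_{e+1}$.

It also applies to the set $X$ of all elements of $U$ of a given order greater
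than $1$. Here $Y=\nu\sqcup\nu^{-1}$, so $\theta(X)\in B_M$. By
\eqref{eq:theta1} we get $\theta(1)\in B_M$, and therefore
$\theta(\mu_{p^e})\in B_M\subset B_{e+1}$.
\end{proof}

\begin{lem}\label{lem:raise}
For $j\ge0$, we have $\theta(t^jB)\subset t^{j+1}B$.
\end{lem}

\begin{proof}
We may assume $t^j\ne0$. Take the largest $e$ with $t^j\in B_e$, so that
$e\le M$. Like every ideal of $B=\F_p[t]/(t^n)$, the ideal $B_{e+1}$ is
generated by a power of $t$. It does not contain $t^j$, so it is contained in
$t^{j+1}B$. Now apply Lemma \ref{lem:coset}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unip}]
Write $\epsilon_i=\zeta\eta_i$ in \eqref{eq:basic}. Separating the letters from
the exponents gives
\[
\mathcal{W}=\F_p[U^d]\otimes V,\qquad
\F_p[U^d]=B^{\otimes d}=\F_p[t_1,\dots,t_d]/(t_1^n,\dots,t_d^n),
\]
where $V$ has as a basis the tuples $(l_1,\dots,l_d)$ of nonnegative integers
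with sum $k-d$. Let $J=(t_1,\dots,t_d)$ be the augmentation ideal of
$\F_p[U^d]$. Its power $J^m$ is spanned by the monomials of total degree at
least $m$. Hence $J^{d(n-1)+1}=0$, and by Lemma \ref{lem:raise} the map
$\theta_d=\id^{\otimes(d-1)}\otimes\theta$ sends $J^m$ into $J^{m+1}$.

By definition, $L_i=(\theta_d\circ\alpha_i)\otimes\tau_i$ and
$R_i=(\theta_d\circ\beta_i)\otimes\tau_i$, where
\begin{align*}
\alpha_i(\eta_1,\dots,\eta_d)
&=(\eta_1,\dots,\widehat{\eta_i},\dots,\eta_d,\ \eta_i/\eta_{i+1}),\\
\beta_i(\eta_1,\dots,\eta_d)
&=(\eta_1,\dots,\widehat{\eta_{i+1}},\dots,\eta_d,\ \eta_{i+1}/\eta_i),\\
\tau_i(l_1,\dots,l_d)
&=\delta_{l_i,0}\,(l_1,\dots,\widehat{l_i},\dots,l_d,\ 0),
\end{align*}
and a hat marks an omitted entry. The maps $\alpha_i$ and $\beta_i$ are group
automorphisms of $U^d$, so they preserve $J$ and all its powers. Therefore
$L_i$ and $R_i$ send $J^m\otimes V$ into $J^{m+1}\otimes V$.

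The operator $S$ acts on the factor $V$ alone. It strictly increases $l_d$, so
$S^{k-d+1}=0$. It follows from \eqref{eq:Emodp} that
\[
(\E-\id)^{k-d+1}(J^m\otimes V)\subset J^{m+1}\otimes V\qquad(m\ge0).
\]
Applying this $d(n-1)+1$ times proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:basis} and \ref{thm:main}]
Theorem \ref{thm:unip} gives $\det E\equiv1\pmod p$, so Theorem
\ref{thm:basis} follows from Proposition \ref{prop:reduce}.

Since $\A_k\subset C_k\A$, the elements $\Ia(0;w;1)$ then span $\A$. By
induction on the weight, $\mathcal{H}$ is spanned by the products
$((2\pi i)^{\mathfrak{m}})^s\,\Imot(0;w;1)$ with $s\ge0$, the integrals being
taken along the straight path. The weight one element
$\Imot(0;\zeta;1)-\Imot(0;\zeta^{-1};1)$ vanishes in $\A$ by \eqref{eq:inv},
and its period $\log(1-\zeta^{-1})-\log(1-\zeta)$ is not zero. So it is a
nonzero rational multiple of $(2\pi i)^{\mathfrak{m}}$. By the shuffle product
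formula, each of the products above is therefore a $\Q$-linear combination of
motivic iterated integrals. This proves Theorem \ref{thm:main}.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Br}
F.~Brown, \emph{Mixed Tate motives over $\Z$}, Ann. of Math. (2) \textbf{175}
(2012), 949--976.

\bibitem{De}
P.~Deligne, \emph{Le groupe fondamental unipotent motivique de
$\mathbb{G}_m-\mu_N$, pour $N=2,3,4,6$ ou $8$}, Publ. Math. Inst. Hautes
\'Etudes Sci. \textbf{112} (2010), 101--141.

\bibitem{DG}
P.~Deligne and A.~B. Goncharov, \emph{Groupes fondamentaux motiviques de Tate
mixte}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{38} (2005), 1--56.

\bibitem{Gl}
C.~Glanois, \emph{Motivic unipotent fundamental groupoid of
$\mathbb{G}_m\setminus\mu_N$ for $N=2,3,4,6,8$ and Galois descents}, J. Number
Theory \textbf{160} (2016), 334--384; arXiv:1411.4947.

\bibitem{Go1}
A.~B. Goncharov, \emph{The dihedral Lie algebras and Galois symmetries of
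$\pi_1^{(l)}(\mathbb{P}^1-(\{0,\infty\}\cup\mu_N))$}, Duke Math. J.
\textbf{110} (2001), 397--487.

\bibitem{Go2}
A.~B. Goncharov, \emph{Galois symmetries of fundamental groupoids and
noncommutative geometry}, Duke Math. J. \textbf{128} (2005), 209--284.

\bibitem{Hi}
M.~Hirose, \emph{Mixed Tate motives and cyclotomic multiple zeta values of
level $2^n$ or $3^n$}, arXiv:2408.15975 (2024).

\bibitem{KRS}
A.~Kupers, D.~Rudenko and I.~Sierra, \emph{Mixed Tate motives over number
fields}, arXiv:2608.26392 (2026).

\bibitem{Mo}
S.~Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional
Conference Series in Mathematics \textbf{82}, Amer. Math. Soc., 1993.

\bibitem{Wo}
Z.~Wojtkowiak, \emph{Lie algebras of Galois representations on fundamental
groups}, in: Galois--Teichm\"uller theory and arithmetic geometry, Adv. Stud.
Pure Math. \textbf{63} (2012), 601--627.

\end{thebibliography}

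\end{document}
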